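\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ra}{\rightarrow}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Chern Classes of Stable Vector Bundles\\[.5ex]
of Rank 2 on $\mathbf{P_1\times P_3}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent{\bf Introduction:}
On $\Pe_3$ every topological vector bundle of rank 2 is algebraic [AR]. On a smooth projective threefold it suffices that the Chern classes are algebraic [BP]. In dimension 4 the situation is far less understood (see [ABH] for a survey). The classical example is the Horrocks--Mumford bundle [HM] on $\Pe_4$. Further bundles on $\Pe_4$ and $\Pe_2\times\Pe_2$ were constructed in [K] and [RR], by methods which require positive characteristic.

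Lange [L] proposed to look for rank--2 bundles on other Fano fourfolds. He obtained a stable bundle on $P=\Pe_1\times\Pe_3$ from an abelian surface, and he asked ([L], Problem 6) whether $P$ carries rank--2 bundles besides those derived from it and extensions of line bundles. We show that such bundles are abundant. When the determinant has odd degree on $\Pe_3$, {\it almost all Chern classes permitted by Riemann--Roch and Bogomolov's inequalities belong to stable bundles.}

We work over $\mathbb C$, and stability means slope stability. Let $h_1,h_3$ be the hyperplane classes of the two factors. For a rank--2 bundle $\ce$ on $P$ write
$$
c_1=c\,h_1+d\,h_3,\qquad 4c_2-c_1^2=2N\,h_1h_3+K\,h_3^2 .
$$
A {\it class} will mean a pair $(c_1,c_2)$ up to twisting by line bundles. It is determined by the integers $N,K$ and the parities of $c,d$. Call $\ce$ {\it fibre--stable} if $\ce_x=\ce|\{x\}\times\Pe_3$ is stable for every $x\in\Pe_1$. Such a bundle has $K>0$ and $N\geq0$, and its class is of one of three kinds:
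$$
\begin{array}{llll}
\mbox{I.}& d\mbox{ odd:}&K=8r-1,&3\mid Nr;\\[.4ex]
\mbox{II.}&c,d\mbox{ even:}&K=4k,&4\mid N,\quad 24\mid N(k+1);\\[.4ex]
\mbox{III.}&c\mbox{ odd, }d\mbox{ even:}&K=4k,&N\equiv 2k \bmod 4,\quad 3\mid N(k+1).
\end{array}
\eqno(*)
$$
A class with $N,K>0$ which satisfies $(*)$ is called {\it admissible}. We say that it {\it occurs} if it is the class of a fibre--stable bundle which is also stable for some polarization of $P$.

\st{Theorem.}{\it
\begin{itemize}
\item[\rm(a)] Among the admissible classes of kind {\rm I} with $N\leq X$ and $K\leq X'$, the proportion of those which occur tends to $1$ as $X,X'\ra\infty$.
\item[\rm(b)] Every admissible class of kind {\rm I} with $3\mid N$ or $5\mid N$ occurs. For all $N$ outside a set of density zero, every admissible class of kind {\rm I} with $K\geq N^4/8$ occurs.
\item[\rm(c)] Every admissible class of kind {\rm II} with $8\mid N$ and $k\geq770$ occurs.
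\end{itemize}
In particular, asymptotically at least two thirds of all admissible classes occur.}

\medskip
By contrast, the pullbacks of all rank--2 bundles on all projective spaces, known or not, account for a set of classes of density zero (Proposition 5.3). The Theorem does not give a complete list: the remaining third of the admissible classes is only partly reached. It also concerns Chern classes only, and not the finer topological invariants.

A fibre--stable bundle is a complete family of stable bundles on $\Pe_3$. The moduli space of instanton bundles is affine [CO], so it contains no complete curves. The full moduli spaces $M(c_1,c_2)$ of stable rank--2 bundles on $\Pe_3$ behave differently.

\st{Corollary.}{\it Every nonempty $M(-1,c_2)$, and every $M(0,c_2)$ with $c_2\geq11$, contains a complete rational curve.}

\medskip
The method is Horrocks' addition of bundles with disjoint zero loci [Ho], which underlies [AR] and Hartshorne's examples in [H]. It is unavailable on $\Pe_4$, where any two surfaces meet. On $P$ the surfaces $\Pe_1\times C$ over disjoint curves $C$ are disjoint, but with their reduced structure they only give bundles pulled back from $\Pe_3$. We put multiple structures on them which turn around $C$ as the point of $\Pe_1$ moves. The simplest ones are double structures in the sense of Ferrand [F]. The others come from factoring $U^n-V^n$ by roots of unity, in a way reminiscent of the use of the Frobenius identity in [K]. Adding structures of different multiplicities then turns the existence problem into an arithmetic one.

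Section 1 derives the necessary conditions. The multiple structures are defined in Section 2, and the bundles are constructed and shown to be stable in Section 3. Section 4 computes their classes and Section 5 counts them. The Corollary is proved in Section 6, and Section 7 lists what remains open.

\section{Necessary conditions}

\st{Proposition 1.1.}{\it Every rank--$2$ bundle $\ce$ on $P$ satisfies $(*)$.}

\st{Proof.}
Put $\Delta=c_1^2-4c_2$, $\xi=c/2+1$ and $\eta=d/2+2$. We have
$$
\mbox{ch}(\ce)=e^{c_1/2}\Big(2+\frac{\Delta}{4}+\frac{\Delta^2}{192}\Big),\qquad
\mbox{td}(P)=e^{h_1+2h_3}\Big(1-\frac{h_3^2}{6}\Big).
$$
Hence Riemann--Roch gives
$$
\chi(\ce_x)=\frac{\eta^3-\eta}{3}-\frac{K\eta}{4},\qquad
\chi(\ce)=\xi\,\chi(\ce_x)-\frac{N(12\eta^2-4-K)}{48}.
$$
Twisting changes $\xi$ and $\eta$ by arbitrary integers and preserves $N$ and $K$.

If $d$ is odd, take $\eta=\frac12$. Then $\chi(\ce_x)=-(K+1)/8$, so $K=8r-1$ with $r\in\Z$. Moreover $\chi(\ce)=-\xi r+Nr/6$. Since $2\xi\in\Z$, we get $3\mid Nr$.

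If $d$ is even, then $K=4k$ with $k\in\Z$. For $\eta=0$ and $\eta=1$ we obtain the integers
$$
\frac{N(k+1)}{12}\qquad\mbox{and}\qquad \frac{N(k+1)}{12}-\xi k-\frac N4 .
$$
Thus $12\mid N(k+1)$ and $N\equiv2ck \bmod 4$.

Finally, if $c$ is also even, we may assume $\xi=\eta=0$, that is $\det\ce=\omega_P$. By Serre duality $h^i(\ce)=h^{4-i}(\ce)$, and $H^2(\ce)$ carries a nondegenerate alternating form. So $\chi(\ce)=N(k+1)/12$ is even.\eop

\st{Proposition 1.2.}{\it If $\ce_x$ is stable for some $x\in\Pe_1$, then $K>0$ and $N\geq0$.}

\st{Proof.}
The first assertion is the inequality $c_1^2<4c_2$ for stable rank--2 bundles on $\Pe_3$ (see [H]).

By the theorem of Mehta and Ramanathan ([HL], Theorem 7.2.1) there is a smooth curve $C\subset\Pe_3$ on which $\ce_x$ is semistable. On the surface $S=\Pe_1\times C$ we have $c_1^2-4c_2=-2N\deg C$. Suppose $N<0$. By Bogomolov's theorem ([HL], Theorem 7.3.3), $\ce|S$ has a saturated invertible subsheaf $\cl$ such that $\delta=2c_1(\cl)-c_1(\ce|S)$ has positive square and positive degree with respect to ample divisors. The Hodge index theorem gives $\delta\cdot(\{x\}\times C)>0$. The map $\cl\ra\ce|S$ vanishes at only finitely many points, so it destabilizes $\ce_x|C$, a contradiction.\eop

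\section{Multiple structures on $\mathbf{P_1\times C}$}

Let $s,t$ be homogeneous coordinates on $\Pe_1$. Fix positive integers $a,b$ and $\alpha<\beta$. Let $y_1,y_2$ be coprime forms of degree $b$ on $\Pe_3$, and let $C$ be the curve $y_1=y_2=0$. With $\zeta=e^{2\pi i/\beta}$ put
$$
f=\prod_{j=1}^{\alpha}\big(s^ay_1-\zeta^jt^ay_2\big)\ \in\ H^0(\co_P(a\alpha,b\alpha)).
$$
The corresponding product over all $\beta$--th roots of unity shows that
$$
s^{a\beta}y_1^\beta\equiv t^{a\beta}y_2^\beta \pmod f. \eqno(1)
$$
Define $Y\subset P$ by the three equations
$$
f=y_1^\beta=y_2^\beta=0 .
$$

\st{Lemma 2.1.}{\it
\begin{itemize}
\item[\rm(i)] $Y$ is a local complete intersection of codimension $2$ with support $\Pe_1\times C$.
\item[\rm(ii)] Every fibre $Y_x\subset\Pe_3$ is the complete intersection of the surface $f_x=0$, of degree $b\alpha$, with a surface of degree $b\beta$. Moreover $[Y]=b^2\alpha\beta\,h_3^2$.
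\item[\rm(iii)] $\det N_{Y|P}\simeq\co_Y\big(-a(\beta-\alpha),\,b(\alpha+\beta)\big)$.
\end{itemize}}

\st{Proof.}
The support is $\Pe_1\times C$, because $f$ lies in the ideal $(y_1,y_2)$. By (1), the ideal of $Y$ is generated by $f,y_2^\beta$ where $s\neq0$, and by $f,y_1^\beta$ where $t\neq0$. This proves (i) and the first assertion of (ii). Every component of $Y$ has as its class a multiple of $h_3^2$, so $[Y]=(\deg Y_x)\,h_3^2$.

For (iii) consider the line bundle $\bigwedge^2(I_Y/I_Y^2)\otimes\co_P(a\alpha-a\beta,\,b\alpha+b\beta)$ on $Y$. On the open sets $s\neq0$ and $t\neq0$ it is generated by
$$
\frac{f\wedge y_2^\beta}{s^{a\beta}}\qquad\mbox{and}\qquad\frac{f\wedge y_1^\beta}{t^{a\beta}}
$$
respectively. By (1) these sections agree on the intersection. Hence the line bundle is trivial.\eop

For $a=b=\alpha=1$ and $\beta=2$ the curves $Y_x$ are the planar double structures on a fixed line. We will use the construction in the following form.

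\st{Lemma 2.2.}{\it Let $\lambda,d,e$ be positive integers with $2e<d$ and $(d-2e)\mid\lambda e$. Let $C'\subset\Pe_3$ be a closed subset of dimension $\leq1$. Then there is a surface $Y$ as above, disjoint from $\Pe_1\times C'$, such that the $Y_x$ are complete intersections of type $(e,d-e)$ and
$$
\det N_{Y|P}\simeq\co_Y(-\lambda,d).
$$}

\st{Proof.}
Put $b=\gcd(e,d)$, $\alpha=e/b$ and $\beta=(d-e)/b$. Then $\beta-\alpha$ is prime to $\alpha$ and divides $\lambda\alpha$. So $a=\lambda/(\beta-\alpha)$ is an integer. For general forms $y_1,y_2$ of degree $b$ the curve $C$ does not meet $C'$. Now apply Lemma 2.1.\eop

\section{The vector bundles}

We use the Serre construction in the following form ([A], Theorem 1.1). Let $Y$ be a local complete intersection of codimension 2 in a smooth projective variety. Let $\cl$ be a line bundle with $\det N_Y\simeq\cl|Y$ and $H^2(\cl^{-1})=0$. Then $Y$ is the zero scheme of a section of a rank--2 bundle with determinant $\cl$. On $P$ the vanishing condition holds for every $\cl$, by the K\"unneth formula.

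Fix positive integers $\lambda,d$ and $e_1,\ldots,e_m$ such that
$$
2e_i<d\qquad\mbox{and}\qquad(d-2e_i)\mid\lambda e_i\qquad\mbox{for all }i. \eqno(2)
$$
Applying Lemma 2.2 successively, we obtain pairwise disjoint surfaces $Y_1,\ldots,Y_m$. Their union $Y$ satisfies $\det N_{Y|P}\simeq\co_Y(-\lambda,d)$. Hence there is a rank--2 bundle $\ce$ on $P$ with an exact sequence
$$
0\ra\co_P\ra\ce\ra I_Y(-\lambda,d)\ra0 . \eqno(3)
$$
We call it a {\it bundle of type} $(\lambda,d;\,e_1,\ldots,e_m)$. It has $c_1=-\lambda h_1+dh_3$ and $c_2=\sum e_i(d-e_i)\,h_3^2$. Therefore
$$
N=\lambda d,\qquad K=4\sum_{i=1}^m e_i(d-e_i)-d^2 . \eqno(4)
$$

\st{Proposition 3.1.}{\it For any $x\in\Pe_1$ the bundle $\ce_x$ is stable if and only if $\sum e_i>d/2$.}

\st{Proof.}
The section in (3) vanishes in codimension 2 on $\{x\}\times\Pe_3$. Its Koszul complex is
$$
0\ra\co_{\Pe_3}\ra\ce_x\ra I_{Y_x}(d)\ra0 .
$$
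Thus $H^0(\ce_x(-j))=H^0(I_{Y_x}(d-j))$ for $j>0$. So $\ce_x$ is stable if and only if $Y_x$ lies on no surface of degree $\leq d/2$.

The homogeneous ideal of $Y_{i,x}$ is generated by forms $f_i$ and $g_i$ of degrees $e_i$ and $d-e_i>d/2$. A form of degree $\leq d/2$ therefore vanishes on $Y_x$ if and only if it is divisible by every $f_i$.

The $f_i$ are pairwise coprime. Indeed, a common factor of $f_i$ and $f_j$, $i\neq j$, would have a common zero with $g_i$ and $g_j$ in $\Pe_3$. This point would lie in $Y_{i,x}\cap Y_{j,x}=\emptyset$. Hence a nonzero form as above exists if and only if $\sum e_i\leq d/2$.\eop

\st{Proposition 3.2.}{\it Suppose $\sum e_i>d/2$, and let $u,v>0$. Then $\ce$ is stable with respect to $\co_P(u,v)$ if and only if $3du>\lambda v$.}

\st{Proof.}
The degree of $\co_P(i,j)$ for this polarization is $v^2(iv+3ju)$. So the inequality says $\deg\ce>0$. It is necessary because $\co_P\subset\ce$.

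Conversely assume $\deg \ce>0$, and let $\co_P(i,j)\ra\ce$ be a nonzero map. If it factors through $\co_P$, then $\deg\co_P(i,j)\leq0<\frac12\deg\ce$. Otherwise (3) gives $i\leq-\lambda<-\lambda/2$, while Proposition 3.1, applied to a general fibre, gives $j<d/2$. Again $\deg\co_P(i,j)<\frac12\deg\ce$.\eop

Thus the class (4) occurs whenever (2) holds and $\sum e_i>d/2$.

\st{Remark 3.3.}
For the type $(2,4;\,1,1)$ the twist $\ce(2,0)$ has $c_1=2h_1+4h_3$ and $c_2=8h_1h_3+6h_3^2$. These are the Chern classes of Lange's bundle. Here $\sum e_i=d/2$, so his class sits on the boundary of the range of Proposition 3.1 (compare [L], Proposition 4.1).

\section{The classes which occur}

For an odd squarefree integer $d>1$ define
$$
g(d)=\gcd\Big\{\frac{p^2-1}{8}\ \Big|\ p\mbox{ prime},\ p\mid d\Big\}.
$$

\st{Proposition 4.1.}{\it Let $N,r$ be positive integers. The class of kind {\rm I} with invariants $N$ and $K=8r-1$ occurs in each of the following cases:
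\begin{itemize}
\item[\rm(i)] $3\mid N$;
\item[\rm(ii)] $5\mid N$ and $3\mid r$;
\item[\rm(iii)] $N$ has an odd squarefree divisor $d>1$ with $g(d)\mid r$ and $r\geq d^4/64$.
\end{itemize}}

For the proof we need a standard fact about numerical semigroups.

\st{Lemma 4.2.}{\it Let $\nu_1,\ldots,\nu_l\leq B$ be positive integers with greatest common divisor $g$. Then every multiple $w\geq B^2$ of $g$ is a nonnegative integral combination of the $\nu_i$.}

\st{Proof.}
The $\nu_i$ generate the finite group $g\Z/\nu_1\Z$, and hence also generate it as a monoid. Represent the class of $w$ by a sum of the $\nu_i$ with as few terms as possible. The partial sums are distinct modulo $\nu_1$, so there are fewer than $\nu_1$ terms. The sum is therefore less than $B^2\leq w$, and $w$ is obtained from it by adding copies of $\nu_1$.\eop

\st{Proof of Proposition 4.1.}
Let $d>1$ be an odd squarefree divisor of $N$, and put $\lambda=N/d$. For each prime $p\mid d$ put
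$$
e_p=\frac dp\cdot\frac{p-1}{2},\qquad
\nu_p=\frac{e_p(d-e_p)}{2}=\Big(\frac dp\Big)^2\,\frac{p^2-1}{8}.
$$
Since $d-2e_p=d/p$ divides $e_p$, condition (2) holds. Consider a bundle in whose type each $e_p$ appears $\mu_p$ times. By (4) it has the given invariant $N$, and it has $K=8r-1$ exactly when
$$
\sum_p\mu_p\nu_p=r+\frac{d^2-1}{8}. \eqno(5)
$$
We have $\nu_p\leq(d^2-1)/8$ and $r\geq1$. So any solution of (5) has $\sum\mu_p\geq2$. As $e_p\geq d/3$, the condition of Proposition 3.1 is then satisfied. It remains to solve (5) in nonnegative integers.

For $d=3$ the equation reads $\mu_3=r+1$, and for $d=5$ it reads $3\mu_5=r+3$. This proves (i) and (ii).

In general let $g$ be the greatest common divisor of the $\nu_p$. Clearly $g(d)\mid g$. Since $p\nmid\nu_p$, the integer $g$ is prime to $d$, and so it divides every $(p^2-1)/8$. Hence $g=g(d)$. Moreover $p^2\equiv1\bmod 8g$ for all $p\mid d$, so that $g$ divides $(d^2-1)/8$. Now (iii) follows from Lemma 4.2 with $B=d^2/8$.\eop

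\st{Proposition 4.3.}{\it An admissible class of kind {\rm II} with $8\mid N$ occurs if $k\geq770$. If $3\nmid N$, it suffices that $k\geq5$.}

\st{Proof.}
Suppose $3\nmid N$. By admissibility $k=3m-4$ for an integer $m$, and $k\geq5$ means $m\geq3$. Take $d=4$, $\lambda=N/4$ and $e_1=\ldots=e_m=1$. Since $\lambda$ is even, (2) holds and the bundle is of kind II. It has $K=4k$ and $\sum e_i>d/2$.

Suppose $3\mid N$. Take $d=12$ and $\lambda=N/12$, which is again even. Both $e=3$ and $e=4$ satisfy (2), and they have $e(d-e)=27$ and $32$. By (4) we have to solve
$$
27\mu+32\mu'=k+36
$$
in nonnegative integers. This is possible for $k+36\geq26\cdot31=806$. For such a solution $3\mu+4\mu'>6=d/2$.\eop

\section{Densities}

\st{Lemma 5.1.}{\it For every $\varepsilon>0$ there are a number $D$ and a periodic set $S$ of positive integers, of density $>1-\varepsilon$, with the following property. Every $N\in S$ has an odd squarefree divisor $d$ with $1<d\leq D$ and $g(d)\mid3$.}

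\st{Proof.}
Choose a finite set $A$ of primes $p\geq5$ with $\prod_{p\in A}(1-1/p)<\varepsilon/2$. Put $M=\prod_{p\in A}(p^2-1)/8$. Consider the primes $q\notin A$ with
$$
q\equiv3\bmod 8,\qquad q\equiv2\bmod 9,\qquad q\equiv2\bmod\ell\ \mbox{ for all primes }\ell\geq5\mbox{ dividing }M.
$$
For such a prime $(q^2-1)/8$ is odd, and it is divisible neither by 9 nor by any of these $\ell$. Hence $g(pq)\mid3$ for all $p\in A$.

The congruences define a reduced residue class. By Dirichlet's theorem the sum of the reciprocals of its primes diverges. So there is a finite set $A'$ of such primes with $\prod_{q\in A'}(1-1/q)<\varepsilon/2$.

Let $S$ be the set of positive integers divisible by some $p\in A$ and by some $q\in A'$. It is periodic of density $>1-\varepsilon$. Take $d=pq$ and $D=\max A\cdot\max A'$.\eop

\st{Lemma 5.2.}{\it Suppose $N$ has an odd squarefree divisor $d>1$ with $g(d)\mid 3$. Then every admissible class of kind {\rm I} with this $N$ and with $K\geq d^4/8$ occurs.}

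\st{Proof.}
If $3\mid N$, use Proposition 4.1(i). Otherwise admissibility gives $3\mid r$, and Proposition 4.1(iii) applies.\eop

\st{Proof of the Theorem.}
The first assertion of (b) is Proposition 4.1(i) and (ii). The second follows from Lemma 5.2, since $d\leq N$ and, by Lemma 5.1, the integers $N$ without such a divisor have density zero. Part (c) is Proposition 4.3.

For each of the three kinds, the condition in $(*)$ at the prime 3 is $3\mid N(K+1)$. It has density $5/9$ among the pairs $(N,K)$. The conditions at the prime 2 have densities
$$
\frac{8}{64}\quad\mbox{(kind I)},\qquad\frac{3}{64}\quad\mbox{(kind II)},\qquad\frac{4}{64}\quad\mbox{(kind III)}.
$$
In particular the number of admissible classes of kind I with $N\leq X$ and $K\leq X'$ is asymptotic to $\frac5{72}XX'$.

Given $\varepsilon$, choose $S$ and $D$ as in Lemma 5.1. By Lemma 5.2 a class of kind I which is admissible and does not occur has $N\notin S$ or $K<D^4/8$. There are at most $(\varepsilon+o(1))XX'$ of these. This proves (a).

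Finally, for the classes of kind II with $8\mid N$ the density at the prime 2 is $2/64$. So (a) and (c) together cover the proportion $(8+2)/(8+3+4)=2/3$ of all admissible classes.\eop

Almost none of these classes can be obtained by pulling back.

\st{Proposition 5.3.}{\it Each of the following sets has density zero among the admissible classes:
\begin{itemize}
\item[\rm(i)] the classes of all $\varphi^*\cf$, where $\varphi:P\ra\Pe_n$ is any morphism and $\cf$ is any rank--$2$ bundle on $\Pe_n$;
\item[\rm(ii)] the classes of the pullbacks of finitely many given rank--$2$ bundles on $P$ by all finite morphisms $P\ra P$.
\end{itemize}}

\st{Proof.}
In case (i) we have $4c_2-c_1^2=\delta\,(ah_1+bh_3)^2$ with integers $\delta,a,b$. So $N=\delta ab$ and $K=\delta b^2$, and hence $K\mid N^2$. For given $K>0$ this forces $N$ to be a multiple of a fixed integer $\geq\sqrt K$. The number of such pairs with $N\leq X$ and $K\leq X'$ is at most $\sum_{K\leq X'}X/\sqrt K\leq2X\sqrt{X'}$.

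In case (ii) the pullback of $h_1$ has square zero, so it is a multiple of $h_1$. Thus $K$ is multiplied by a square, and only $O(\sqrt{X'})$ values $K\leq X'$ arise.\eop

\section{Complete curves of stable bundles on $\mathbf{P_3}$}

After a twist, a fibre--stable bundle $\ce$ defines a morphism from $\Pe_1$ to $M(-1,2r)$ if $K=8r-1$, and to $M(0,k)$ if $K=4k$.

\st{Lemma 6.1.}{\it If $N\neq0$, this morphism is not constant.}

\st{Proof.}
Let $\pi_1,\pi_3$ be the projections of $P$. Suppose all $\ce_x$ are isomorphic to one stable bundle $\cf$. Since $\cf$ is simple, $\cl=\pi_{1*}\mathcal{H}om(\pi_3^*\cf,\ce)$ is a line bundle. By base change the evaluation map $\pi_1^*\cl\otimes\pi_3^*\cf\ra\ce$ is an isomorphism. Hence $N=0$.\eop

\st{Proof of the Corollary.}
If $M(-1,c_2)$ is nonempty, then $c_2=2r$ with $r\geq1$, by Section 1 applied to a pullback from $\Pe_3$. Use Proposition 4.1(i) and Lemma 6.1.

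For $M(0,k)$ we are free to choose $\lambda$ divisible by all $d-2e_i$, so that (2) holds. We need an even $d$ and integers $0<e_i<d/2$ with
$$
\sum e_i>\frac d2\qquad\mbox{and}\qquad k=\sum e_i(d-e_i)-\frac{d^2}4 .
$$
For $k\geq19$ write $k+9=5\mu+8\mu'$ with $\mu,\mu'\geq0$. Take $d=6$, with $\mu$ entries equal to 1 and $\mu'$ entries equal to 2. For $k=11,14,17$ take $d=4$ with $5,6,7$ entries equal to 1. The remaining values are obtained as follows:
$$
\begin{array}{c|ccccc}
k&12&13&15&16&18\\ \hline
d&6&8&6&6&8\\
(e_i)&(1,2,2)&(1,1,3)&(2,2,2)&(1,1,1,1,1)&(1,2,3)
\end{array}
$$
\eop

\section{Problems}

\noindent(1) {\bf The remaining kinds:} Do almost all admissible classes of kind III, and of kind II with $N\equiv4\bmod8$, occur? A positive proportion of each does. The types $(\lambda,6;\,2,\ldots,2)$ give all positive $k\equiv7\bmod 8$, with $N=6\lambda$ and $c=-\lambda$.

\medskip
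\noindent(2) {\bf Exceptional values of $N$:} Our bundles of kind I have $N=\lambda d$ with $d\geq3$ odd. Is there a fibre--stable bundle of kind I for which $N$ is a power of 2, for instance $N=1$?

\medskip
\noindent(3) {\bf Topological types:} If a class occurs, then some topological bundle with these Chern classes is algebraic. Is every such bundle algebraic? What happens for $N<0<K$, where no fibre can be stable?

\medskip
\noindent(4) {\bf Smooth surfaces:} The Chern classes of the type $(2,4;\,1,1)$ also come from abelian surfaces. For which other types does a deformation of $\ce$ have a twist with a section vanishing on a smooth irregular surface?

\vspace{1cm}
\noindent{\bf Literature:}
\begin{itemize}
\item[{[A]}] {\bf E. Arrondo:} {\it A home-made Hartshorne--Serre correspondence}; Rev. Mat. Complut. 20 (2007), 423--443.
\item[{[ABH]}] {\bf A. Asok, T. Bachmann, M. J. Hopkins:} {\it Algebraic vs. analytic: a survey}; arXiv:2607.26190.
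\item[{[AR]}] {\bf M. F. Atiyah, E. Rees:} {\it Vector bundles on projective 3-space}; Invent. Math. 35 (1976), 131--153.
\item[{[BP]}] {\bf C. B\u anic\u a, M. Putinar:} {\it On complex vector bundles on projective threefolds}; Invent. Math. 88 (1987), 427--438.
\item[{[CO]}] {\bf L. Costa, G. Ottaviani:} {\it Nondegenerate multidimensional matrices and instanton bundles}; Trans. Amer. Math. Soc. 355 (2003), 49--55.
\item[{[F]}] {\bf D. Ferrand:} {\it Courbes gauches et fibr\'es de rang 2}; C. R. Acad. Sci. Paris 281 (1975), A345--347.
\item[{[H]}] {\bf R. Hartshorne:} {\it Stable vector bundles of rank 2 on $\Pe^3$}; Math. Ann. 238 (1978), 229--280.
\item[{[Ho]}] {\bf G. Horrocks:} {\it A construction for locally free sheaves}; Topology 7 (1968), 117--120.
\item[{[HM]}] {\bf G. Horrocks, D. Mumford:} {\it A rank 2 vector bundle on $\Pe^4$ with 15,000 symmetries}; Topology 12 (1973), 63--81.
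\item[{[HL]}] {\bf D. Huybrechts, M. Lehn:} {\it The Geometry of Moduli Spaces of Sheaves}; 2nd ed., Cambridge Univ. Press 2010.
\item[{[K]}] {\bf N. Mohan Kumar:} {\it Construction of rank two vector bundles on $\Pe^4$ in positive characteristic}; Invent. Math. 130 (1997), 277--286.
\item[{[L]}] {\bf H. Lange:} {\it A vector bundle of rank 2 on $\Pe_1\times\Pe_3$}; arXiv:alg-geom/9506021.
\item[{[RR]}] {\bf Z. Ran, J. Rathmann:} {\it A family of indecomposable rank-$n$ vector bundles on $\Pe^n\times\Pe^n$ in positive characteristics}; arXiv:2503.24339.
\end{itemize}

\end{document}
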